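\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\G}{\Gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Tt}{\widetilde T}
\newcommand{\Hh}{\widehat H}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
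\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Galois cohomology via Brauer groups]
{Galois cohomology of reductive groups\\ over global fields via Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Borovoi and Kaletha for the set $H^1(F,G)$ and the group $H^2(F,T)$, where $G$ is a connected reductive group and $T$ is a torus over a global field $F$. For a quasi-trivial torus, the formula for $H^2$ is the Albert--Brauer--Hasse--Noether theorem. It passes to all tori by right exactness, and we reach the formula for $H^1$ by taking a kernel. The proof allows real places, is the same in all characteristics, and uses neither Tate's canonical class nor Galois gerbes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a global field with separable closure $F^s$ and absolute Galois group $\G_F$, and let $G$ be a connected reductive $F$-group. Its algebraic fundamental group $\pi_1(G)$ is the quotient of the cocharacter lattice of a maximal torus by the coroot lattice. We are concerned with describing $H^1(F,G)$ by means of the $\G_F$-module $\pi_1(G)$.

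\subsection{}
For a torus, Tate \cite{Tat66} computed the cohomology in a finite splitting extension by cup product with a canonical class. For reductive groups over number fields, the kernel and the image of the localization map on $H^1(F,G)$ were determined by Sansuc \cite{San81} and Kottwitz \cite{Kot84,Kot86}. Borovoi \cite{Bor98} recovered $H^1(F,G)$ from an abelian group $H^1_\ab(F,G)$ and the cohomology at the real places, and Gonz\'alez-Avil\'es \cite{GA12} treated function fields. Closed formulas for $H^1(F,G)$, and for $H^2$ of a torus, were given by Borovoi and Kaletha \cite{BK26}; see \cite{Bor26,Kan26} for recent applications.

\subsection{}\label{ss:statement}
We recall these formulas. Put $M=\pi_1(G)$. Choose a finite Galois extension $E/F$ without real places such that $\G_F$ acts on $M$ through $\G=\Gal(E/F)$. Let $V_E$ be the set of places of $E$, and $V_f(E)$ the set of finite places. Let $M[V_E]$ be the $\G$-module of finite formal sums of places with coefficients in $M$. The subscript $0$ will indicate the submodule where the coefficients add up to zero. For each place $v$ of $F$, fix a place of $F^s$ above $v$, with decomposition group $\G_v\subseteq\G$. Consider the groups of coinvariants
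\begin{align*}
A(M)&=(M[V_E]_0)_\G, & B(M)&=A(M)\otimes\Q/\Z=(M[V_E]_0\otimes\Q/\Z)_\G,\\
A_v(M)&=M_{\G_v}, & B_v(M)&=A_v(M)\otimes\Q/\Z=(M\otimes\Q/\Z)_{\G_v}.
\end{align*}
As $M[V_E]_\G=\bigoplus_v M_{\G_v}$, the inclusion $M[V_E]_0\subseteq M[V_E]$ gives maps $A(M)\to A_v(M)$ and $B(M)\to B_v(M)$, both denoted by $l_v$.

\begin{theorem}[{Borovoi and Kaletha \cite[Theorem 1.5.1]{BK26}}]\label{t:main}
\leavevmode
\begin{enumerate}
\item There is a Cartesian square of pointed sets, functorial in $G$,
\[
\xymatrix@C=14mm{
H^1(F,G)\ar[r]\ar[d]_{\kappa} & \prod_{v|\infty}H^1(F_v,G)\ar[d]^{(\kappa_v)}\\
A(M)_\Tors\ar[r]^-{(l_v)} & \prod_{v|\infty}A_v(M)_\Tors .
}
\]
\item Let $T$ be an $F$-torus and $M=X_*(T)$. There is a Cartesian square of abelian groups, functorial in $T$,
\[
\xymatrix@C=14mm{
H^2(F,T)\ar[r]\ar[d]_{\inv} & \prod_{v|\infty}\Hh^0(\G_v,M)\ar[d]\\
B(M)\ar[r]^-{(l_v)} & \prod_{v|\infty}B_v(M),
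}
\]
whose right-hand arrow sends the class of $m\in M^{\G_v}$ to $[m]\otimes|\G_v|^{-1}$.
\item When no place of $F$ is real, $\kappa$ and $\inv$ give functorial identifications
\[
H^1(F,G)\isoto \big((M[V_f(E)]_0)_\G\big)_\Tors,\qquad
H^2(F,T)\isoto (M[V_f(E)]_0\otimes\Q/\Z)_\G,
\]
with $M=\pi_1(G)$ and $M=X_*(T)$, respectively.
\end{enumerate}
\end{theorem}

We obtain (2) in \S\ref{ss:general}, and (1) and (3) in \S\ref{ss:formula}. The maps $\kappa$ and $\inv$ will be independent of $E$ and compatible with localization at every place.

\subsection{}
The proof in \cite{BK26} extends Tate's isomorphism to complexes of tori by means of the stable derived category. It then determines the effect of inflation, using \cite{Kal18}, computes two colimits over the finite extensions of $F$, and applies the theorems of Borovoi and Gonz\'alez-Avil\'es. As pointed out in \cite{BK26}, assertion (1) also follows from \cite[Proposition 15.1]{Kot14}, which rests on Galois gerbes built from Tate's class.

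We start instead from degree two. For $T=R_{K/F}\Gm$, assertion (2) is the description of $\Br K$ by local invariants. Every torus has a presentation by products of such tori on which both $H^2(F,\cdot)$ and the fiber product in (2) are right exact, and (2) follows. Next we write $\pi_1(G)=P/L$ with $P$ a permutation lattice. By the snake lemma, $A(M)_\Tors$ is the kernel of $B(L)\to B(P)$. Together with the Hasse principle, this reduces (1) to (2). All cohomology is that of the absolute Galois group from the outset, so there is no canonical class to construct and no colimit to compute.

\subsection{}
The tools have earlier sources. Determining a right exact functor on tori from its values on quasi-trivial tori is a device of Kottwitz \cite[\S2]{Kot85}. In the absence of real places, our use of it amounts to the known behavior of corestriction in the top degree \cite[Chapter III, \S3]{NSW08}. The covers of \S\ref{ss:covers} are the coflasque resolutions of \cite{CTS77}. The resolutions of \S\ref{ss:resolutions}, and the replacement of $H^1_\ab$ by a kernel in $H^2$, are taken from Colliot-Th\'el\`ene \cite{CT08}. Proposition \ref{p:delta} is a form of \cite[Theorem 5.11]{Bor98} and \cite[Theorem 5.8(i)]{GA12}; we include a proof, which uses the method of maximal tori of Kneser and Harder. Lemma \ref{l:places}(1) occurs in \cite{Kot14}, Lemma \ref{l:places}(2) in \cite{BK26}, and Lemma \ref{l:snake} is a part of Hinich's sequence \cite[Appendix A]{BK26}; these are also proved here. Our contribution is the deduction of Theorem \ref{t:main} from the Brauer group by these means.

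\subsection{}\label{ss:inputs}
We use the following classical theorems. Only the first three are needed for assertion (2).
\begin{enumerate}
\item[(C1)] (Chebotarev.) Each element of $\Gal(E/F)$ fixes a finite place of $E$.

\item[(C2)] Let $K$ be a global field. The invariant $\Br K_u\to\Q/\Z$ is injective for every place $u$, and bijective for finite $u$. It is preserved by corestriction and multiplied by the degree under restriction. The sequence
$0\to\Br K\to\bigoplus_u\Br K_u\to\Q/\Z$,
whose last arrow is the sum of the invariants, is exact. See \cite[(7.1.4), (8.1.17)]{NSW08}.

\item[(C3)] For an $F$-torus $T$ and $i\ge3$, the map $H^i(F,T)\to\prod_{v|\infty}H^i(F_v,T)$ is bijective \cite[Corollary I.4.21]{Mil06}. (Without real places, this is a consequence of $\mathrm{cd}\,F\le2$. For Theorem \ref{t:main} we need only the injectivity for $i=3$.)

\item[(G1)] (Kneser, Harder, Chernousov.) If $G$ is semisimple and simply connected, then the map $H^1(F,G)\to\prod_{v|\infty}H^1(F_v,G)$ is injective \cite[Theorem 6.6]{PR94}, \cite{Har75}.

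\item[(G2)] For every connected reductive $G$, the same map is surjective \cite[Proposition 6.17]{PR94}.

\item[(G3)] If $G$ is semisimple and $S$ is a finite set of finite places, then some maximal $F$-torus of $G$ is anisotropic over $F_v$ for all $v\in S$. (Such tori exist over each $F_v$ by \cite[Theorem 6.21]{PR94} and \cite[\S2.4]{DeB06}. They can be approximated by one $F$-torus because the variety of maximal tori is smooth and rational \cite[Exp.~XIV, 6.1]{SGA3} and its $G(F_v)$-orbits are open.)
\end{enumerate}

\subsection{}
Section \ref{s:coinv} collects some facts about coinvariants. Section \ref{s:tori} deals with tori, and Section \ref{s:red} with reductive groups; there the proof of Theorem \ref{t:main} ends. In Section \ref{s:compl} we derive the formulas for abelian cohomology, treat restriction, and compare our maps with those of \cite{BK26}.

\subsection*{Notation and terminology}
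\begin{itemize}
\item A \emph{module} is a discrete $\G_F$-module that is finitely generated over $\Z$. A \emph{lattice} is a torsion-free module, and $T_M$ is the torus with cocharacter lattice $M$.
\item A \emph{permutation lattice} $P$ is a lattice with a $\G_F$-stable basis. The torus $T_P$ is then called \emph{quasi-trivial}. It is open in an affine space, and $H^1(k,T_P)=0$ for every field $k\supseteq F$.
\item We write $H^i(F_\infty,\cdot)$, $A_\infty$, $B_\infty$, $l_\infty$ for the products over $v|\infty$ of $H^i(F_v,\cdot)$, $A_v$, $B_v$, $l_v$. For a function field these products are trivial. The localizations of a class $x$ are denoted by $x_v$ and $x_\infty$.
\item We put $A_f(M)=(M[V_f(E)]_0)_\G$ and $B_f(M)=A_f(M)\otimes\Q/\Z$. The set of places of $E$ above $v$ is $V_E(v)$, and the set of infinite places is $V_\infty(E)$.
\item $X_\Tors$ is the torsion subgroup of $X$, $X_\tf=X/X_\Tors$, and $\Hh^i$ is Tate cohomology.
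\item Reductive groups are connected. We write $G_\ssc$ for the simply connected cover of $[G,G]$, and $T_\ssc\subseteq G_\ssc$ for the preimage of a maximal torus $T\subseteq G$. Thus $\pi_1(G)=X_*(T)/X_*(T_\ssc)$.
\end{itemize}

\section{Coinvariants}\label{s:coinv}

\subsection{Two consequences of Chebotarev's theorem}
The augmentation $\Z[V_E]\to\Z$ splits over $\Z$, so $M[V_E]_0=M\otimes\Z[V_E]_0$.

\begin{lemma}\label{l:places}
\leavevmode
\begin{enumerate}
\item If $\Delta\subseteq\G$ is a subgroup with fixed field $K$, then restriction of places induces an isomorphism $(\Z[V_E]_0)_\Delta\isoto\Z[V_K]_0$.
\item The sequence $0\to A_f(M)\to A(M)\xrightarrow{l_\infty}A_\infty(M)\to0$ is exact and has a splitting that is functorial in the $\G$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Z[V_E]_0\to\Z[V_K]_0$ is onto, and its kernel is generated by the elements $\sigma w-w$ with $\sigma\in\Delta$ and $w\in V_E$. By (C1), $\sigma$ fixes a place $w'$. Hence $\sigma w-w=(\sigma-1)(w-w')$ vanishes in $(\Z[V_E]_0)_\Delta$.

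(2) Infinite places have cyclic stabilizers, so (C1) gives an equivariant map $\phi\colon V_\infty(E)\to V_f(E)$. Then $w\mapsto w-\phi(w)$ is an equivariant section of the projection $\Z[V_E]_0\to\Z[V_\infty(E)]$, whose kernel is $\Z[V_f(E)]_0$. Tensor with $M$ and take coinvariants.
\end{proof}

Applying (1) to a larger Galois extension $E'/F$ and the subgroup $\Gal(E'/E)$, we see that $A(M)$ and the maps $l_v$ do not depend on $E$. From now on, $E$ is tacitly taken so large that all modules under discussion are $\G$-modules.

For $P=\Z[\G/\Delta]$ and $K=E^\Delta$, assertion (1) gives
\begin{equation}\label{e:perm}
A(P)=\Z[V_K]_0,\qquad A_v(P)=\Z[V_E(v)]_\Delta=\Z[V_K(v)],
\end{equation}
and $l_v$ is the projection. In particular, $A(P)$ and $A_v(P)$ are torsion-free for every permutation lattice $P$.

\subsection{The snake lemma}

\begin{lemma}\label{l:snake}
An exact sequence $0\to X'\to X\to X''\to0$ of $\Z[\G]$-modules, not necessarily finitely generated, gives a functorial exact sequence
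\[
(X_\G)_\Tors\to(X''_\G)_\Tors\xrightarrow{\ \partial\ }X'_\G\otimes\Q/\Z\to X_\G\otimes\Q/\Z .
\]
\end{lemma}

\begin{proof}
Map the exact sequence $X'_\G\to X_\G\to X''_\G\to0$ to its tensor product with $\Q$, which is short exact because $\G$ is finite. Apply the snake lemma.
\end{proof}

\begin{corollary}\label{c:torsion}
Let $0\to L\to P\to M\to0$ be an exact sequence of modules with $P$ a permutation lattice. Then there are isomorphisms
\[
\partial\colon A(M)_\Tors\isoto\ker[B(L)\to B(P)],\qquad
\partial_v\colon A_v(M)_\Tors\isoto\ker[B_v(L)\to B_v(P)],
\]
functorial in the sequence and satisfying $l_v\partial=\partial_vl_v$.
\end{corollary}

\begin{proof}
Tensor the sequence with $\Z[V_E]_0$ and with $\Z[V_E(v)]$, and apply Lemma \ref{l:snake}. The first term vanishes by \eqref{e:perm}.
\end{proof}

\begin{corollary}\label{c:aniso}
Let $0\to Q\to N\to P\to0$ be an exact sequence of lattices with $P$ a permutation lattice, and let $v$ be a place for which $Q_{\G_v}$ is finite. Then the maps $B_v(N)\to B_v(P)$ and $B(N)\to\bigoplus_{u\in V_F}B_u(N)$ are injective.
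\end{corollary}

\begin{proof}
The functor $B_v$ is right exact and $B_v(Q)=0$, which gives the first claim. For the second, Lemma \ref{l:snake} applied to $0\to N[V_E]_0\to N[V_E]\to N\to0$ reduces us to showing that $(N_{\G_v})_\Tors\to(N_\G)_\Tors$ is onto. A torsion element of $N_\G$ dies in the torsion-free group $P_\G$, so it is represented by some $q\in Q$. The class of $q$ in $N_{\G_v}$ is torsion because $Q_{\G_v}$ is finite.
\end{proof}

\section{$H^2$ for a torus}\label{s:tori}

\subsection{Local invariants}
Let $M$ be a lattice and $v$ any place of $F$. The maximal split quotient of $T_M$ over $F_v$ has cocharacter lattice $(M_{\G_v})_\tf$. Projecting to this quotient and taking invariants of Brauer classes, we get a homomorphism
\[
\inv_v\colon H^2(F_v,T_M)\to(M_{\G_v})_\tf\otimes\Br F_v\to(M_{\G_v})_\tf\otimes\Q/\Z=B_v(M),
\]
which is functorial in $M$.

\begin{lemma}\label{l:real}
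For $v|\infty$ and $i\ge1$ there is a functorial isomorphism $H^i(F_v,T_M)\cong\Hh^{i-2}(\G_v,M)$. For $i=2$ it turns $\inv_v$ into the map $m\mapsto[m]\otimes|\G_v|^{-1}$.
\end{lemma}

\begin{proof}
Both groups vanish for complex $v$. Let $v$ be real, so that $\G_v=\Gal(\C/\R)=\{1,\sigma\}$. The exponential map gives an exact sequence $0\to M'\to M\otimes\C\to T_M(\C)\to1$, where $M'$ is $M$ with $\sigma$ acting as $-\sigma$. Hence $H^i(F_v,T_M)\cong H^{i+1}(\G_v,M')$. The cohomology of $\G_v$ is computed by the operators $1-\sigma$ and $1+\sigma$ in alternation, and passing from $M$ to $M'$ interchanges them. So $H^{i+1}(\G_v,M')=\Hh^{i-2}(\G_v,M)$.

An element $m\in M^{\G_v}$ is a homomorphism $\Z\to M$ of $\G_v$-modules. By functoriality over $F_v$, it suffices to check the last claim for $M=\Z$ and $m=1$. There it says that the nonzero element of $\Br\R$ has invariant $1/2$.
\end{proof}

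We introduce two additive functors on lattices:
\[
\cH(M)=H^2(F,T_M),\qquad \cF(M)=B(M)\times_{B_\infty(M)}H^2(F_\infty,T_M),
\]
the fiber product being formed with $l_\infty$ and $(\inv_v)_{v|\infty}$. We look for a homomorphism $\inv\colon\cH(M)\to B(M)$ such that
\begin{equation}\label{e:loc}
l_v(\inv x)=\inv_v(x_v)\qquad\text{for all $x\in\cH(M)$ and all places $v$.}
\end{equation}
It will define a homomorphism $\theta_M\colon\cH(M)\to\cF(M)$, $x\mapsto(\inv x,x_\infty)$.

\subsection{The quasi-trivial case}

\begin{lemma}\label{l:Brauer}
For a permutation lattice $P$ there is a unique homomorphism $\inv\colon\cH(P)\to B(P)$ satisfying \eqref{e:loc}. It commutes with all module homomorphisms between permutation lattices, and $\theta_P$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{e:perm}, the map $B(P)\to\bigoplus_vB_v(P)$ is injective. This gives uniqueness, and it reduces the functoriality of $\inv$ to that of the maps $\inv_v$.

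For the rest we may assume that $P=\Z[\G/\Delta]$, so that $T_P=R_{K/F}\Gm$ with $K=E^\Delta$. By Shapiro's lemma, $\cH(P)=\Br K$ and $H^2(F_v,T_P)=\bigoplus_{u|v}\Br K_u$. Over $F_v$, the projection of $T_P$ to its maximal split quotient is the product of the norms $R_{K_u/F_v}\Gm\to\Gm$. Norms induce corestrictions, which preserve invariants. Thus $\inv_v$ is the sum of the usual maps $\Br K_u\to\Q/\Z$, with values in $B_v(P)=\bigoplus_{u|v}\Q/\Z$. Since $B(P)=(\Q/\Z)[V_K]_0$ and $\Br K_u=\Q/\Z$ for finite $u$, we find that
\[
\cF(P)=\ker\Big[\bigoplus_{u\in V_K}\Br K_u\to\Q/\Z\Big].
\]
By (C2), localization maps $\Br K$ isomorphically onto this group.
\end{proof}

\subsection{Covers}\label{ss:covers}
A \emph{cover} of a module $M$ is a homomorphism $p\colon P\to M$ from a permutation lattice such that $p(P^\Delta)=M^\Delta$ for all subgroups $\Delta\subseteq\G$. In particular, $p$ is onto. The condition is unaffected by enlarging $E$. Since $\Hom_\G(\Z[\G/\Delta],M)=M^\Delta$, we obtain a cover by taking one copy of $\Z[\G/\Delta]$ for each $\Delta$ and each member of a finite generating set of $M^\Delta$. For the same reason, every homomorphism from a permutation lattice to $M$ factors through any cover of $M$.

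\begin{lemma}\label{l:exact}
If $P\to M$ is a cover of a lattice, with kernel $L$, then the sequences
\[
\cH(L)\to\cH(P)\to\cH(M)\to0,\qquad \cF(L)\to\cF(P)\to\cF(M)\to0
\]
are exact.
\end{lemma}

\begin{proof}
Let $v|\infty$. As $P^{\G_v}\to M^{\G_v}$ is onto and $H^1(\G_v,P)=0$, we have $H^1(\G_v,L)=0$. Therefore $H^3(F_\infty,T_L)=0$ by Lemma \ref{l:real}, and $H^3(F,T_L)=0$ by (C3). The cohomology sequence of $1\to T_L\to T_P\to T_M\to1$ now shows that the first sequence is exact, as is its analogue over $F_\infty$. By Lemma \ref{l:places}(2) we have
\[
\cF(X)\cong B_f(X)\oplus H^2(F_\infty,T_X),
\]
functorially in the $\G$-lattice $X$. Since $B_f$ is right exact, the second sequence is exact too.
\end{proof}

\subsection{The general case}\label{ss:general}

\begin{theorem}\label{t:H2}
There is a unique family of homomorphisms $\inv\colon H^2(F,T_M)\to B(M)$ that is functorial in the lattice $M$ and satisfies \eqref{e:loc}. The resulting maps $\theta_M\colon H^2(F,T_M)\to\cF(M)$ are isomorphisms.
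\end{theorem}

\begin{proof}
Choose a cover $p\colon P\to M$ and a cover $P_1\to\ker p$. Lemma \ref{l:Brauer}, and Lemma \ref{l:exact} applied to both covers, give a commutative diagram with exact rows
\[
\xymatrix{
\cH(P_1)\ar[r]\ar[d]_{\theta_{P_1}}^\cong & \cH(P)\ar[r]^{p_*}\ar[d]_{\theta_P}^\cong & \cH(M)\ar[r]\ar@{-->}[d]^{\theta_M} & 0\\
\cF(P_1)\ar[r] & \cF(P)\ar[r]^{p_*} & \cF(M)\ar[r] & 0.
}
\]
We define $\theta_M$ to be the induced isomorphism.

Let $f\colon M\to M'$ be a homomorphism, and let $\theta_{M'}$ be defined by a cover $p'\colon P'\to M'$. Write $fp=p'g$ with $g\colon P\to P'$. Then
\[
\theta_{M'}f_*p_*=p'_*\theta_{P'}g_*=p'_*g_*\theta_P=f_*\theta_Mp_*,
\]
whence $\theta_{M'}f_*=f_*\theta_M$. So $\theta_M$ is independent of the cover (take $f=\mathrm{id}$) and functorial.

Let $\inv$ be the first component of $\theta_M$. Formula \eqref{e:loc}, the fact that the second component is $x\mapsto x_\infty$, and the uniqueness of $\inv$ all pass from $P$ to $M$, because $\cH(P)\to\cH(M)$ is onto.
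\end{proof}

In view of Lemma \ref{l:real}, this proves Theorem \ref{t:main}(2).

\begin{corollary}\label{c:kernel}
Let $0\to L\to P\to M\to0$ be as in Corollary \ref{c:torsion}, and put
\[
\cK(k)=\ker\big[H^2(k,T_L)\to H^2(k,T_P)\big].
\]
Then the following square is Cartesian:
\[
\xymatrix@C=14mm{
\cK(F)\ar[r]\ar[d]_{\partial^{-1}\inv} & \cK(F_\infty)\ar[d]^{(\partial_v^{-1}\inv_v)}\\
A(M)_\Tors\ar[r]^-{l_\infty} & A_\infty(M)_\Tors .
}
\]
\end{corollary}

\begin{proof}
Theorem \ref{t:H2} identifies $\cK(F)$ with $\ker[\cF(L)\to\cF(P)]$. Kernels commute with fiber products, so it remains to apply Corollary \ref{c:torsion}.
\end{proof}

\section{$H^1$ for a reductive group}\label{s:red}

\subsection{Resolutions}\label{ss:resolutions}
Let $G$ be a reductive $F$-group and $M=\pi_1(G)$. A \emph{resolution} of $G$ is a central extension by a torus
\begin{equation}\label{e:res}
1\to T_L\to\Gt\to G\to1
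\end{equation}
such that $[\Gt,\Gt]$ is simply connected and $\Gt/[\Gt,\Gt]$ is a quasi-trivial torus $T_P$. Thus there is a second exact sequence
\begin{equation}\label{e:der}
1\to G_\ssc\to\Gt\to T_P\to1.
\end{equation}
Both kernels are smooth, so both sequences are exact on points over separably closed fields. If $\Tt$ is a maximal torus of $\Gt$, then $P=X_*(\Tt)/X_*(T_\ssc)$ and $M=X_*(\Tt)/\big(X_*(T_\ssc)\oplus L\big)$. This gives an exact sequence
\begin{equation}\label{e:LPM}
0\to L\to P\to M\to0.
\end{equation}

\begin{lemma}\label{l:res}
\leavevmode
\begin{enumerate}
\item Every reductive $F$-group $G$ has a resolution.
\item Let $f\colon G\to G'$ be a homomorphism, and let $\Gt$ and $\Gt'$ be resolutions of $G$ and $G'$. Then some resolution of $G$ maps both to $\Gt$ over $\mathrm{id}_G$ and to $\Gt'$ over $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a maximal torus $T\subseteq G$ and a cover $P\to M$ with kernel $L$. The torus $\Tt$ with cocharacter lattice $X_*(T)\times_MP$ contains $T_L$ and $T_\ssc$, with quotients $T$ and $T_P$. It acts on $G_\ssc$ through $T$. Put $\Gt=(G_\ssc\rtimes\Tt)/T_\ssc$, where $T_\ssc$ is embedded centrally by $t\mapsto(t^{-1},t)$. Then \eqref{e:der} is exact, and so is \eqref{e:res}, because $G=(G_\ssc\rtimes T)/T_\ssc$.

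(2) The group $\Gt\times_{G'}\Gt'$ is an extension of $G$ by a torus, hence reductive. Take a resolution of it. The kernel of the resulting map to $G$ is an extension of tori. It is therefore a normal torus, and so it is central.
\end{proof}

\subsection{The connecting map}
Fix a resolution of $G$, and define $\cK$ by means of \eqref{e:LPM}. For a field $k\supseteq F$, the sequence \eqref{e:res} has a connecting map $\delta\colon H^1(k,G)\to H^2(k,T_L)$. A class in its image is the coboundary of a cochain in $\Gt$, so it dies in $H^2(k,T_P)$. Hence $\delta$ takes values in $\cK(k)$.

\begin{proposition}\label{p:delta}
The following square is Cartesian:
\[
\xymatrix@C=14mm{
H^1(F,G)\ar[r]\ar[d]_\delta & H^1(F_\infty,G)\ar[d]^\delta\\
\cK(F)\ar[r] & \cK(F_\infty).
}
\]
\end{proposition}

\begin{proof}
The group $G$ acts on $\Gt$ by conjugation, trivially on $T_L$ and $T_P$. Twisting by a cocycle $c\in Z^1(F,G)$ thus gives a resolution of ${}_cG$ with the same groups $\cK(k)$. The twisting bijection $H^1(k,G)\to H^1(k,{}_cG)$ commutes with localization, sends $[c]$ to $1$, and subtracts $\delta[c]$ from the value of $\delta$; see \cite[I.5.3, I.5.7]{Ser97}.

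\emph{Injectivity of the map to the fiber product.} By twisting, it suffices to show that a class $\xi\in H^1(F,G)$ with $\delta\xi=0$ and $\xi_\infty=1$ is trivial. Lift $\xi$ to $\eta\in H^1(F,\Gt)$. Then $\eta_\infty$ comes from $H^1(F_\infty,T_L)$, hence from $H^1(F,T_L)$ by (G2). Multiplying $\eta$ by a class of the central torus $T_L$, we arrange that $\eta_\infty=1$.

As $H^1(F,T_P)=0$, the class $\eta$ comes from some $\zeta\in H^1(F,G_\ssc)$. By \cite[I.5.5]{Ser97} applied to \eqref{e:der}, the group $T_P(k)$ acts on $H^1(k,G_\ssc)$ on the right. Its orbits are the fibers of the map to $H^1(k,\Gt)$, and the stabilizer of $1$ is the image of $\Gt(k)$. So $\zeta_\infty=1\cdot r$ with $r\in T_P(F_\infty)$. In $T_P(F_\infty)$ the image of $\Gt(F_\infty)$ is open and $T_P(F)$ is dense, so we may take $r\in T_P(F)$. Then $\zeta\cdot r^{-1}$ is trivial at the infinite places, hence trivial by (G1). It follows that $\eta=1$ and $\xi=1$.

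\emph{Surjectivity.} Let $(x,\xi_\infty)$ lie in the fiber product. By (G2), $\xi_\infty$ comes from a global cocycle. After twisting by it, we have $\xi_\infty=1$, and hence $x_\infty=0$. By \eqref{e:loc} there is then a nonempty finite set $S$ of finite places such that $l_v(\inv x)=0$ for all $v\notin S$. By (G3), choose a maximal torus $T_\ssc\subseteq G_\ssc$ that is anisotropic at every $v\in S$. Its centralizer $\Tt$ in $\Gt$ is a maximal torus containing $T_L$. Put $Q=X_*(T_\ssc)$ and $N=X_*(\Tt)$. The sequence $0\to Q\to N\to P\to0$ satisfies the hypothesis of Corollary \ref{c:aniso} at every $v\in S$.

We claim that the image $y\in H^2(F,\Tt)$ of $x$ is zero. For $v\notin S$ we have $l_v(\inv y)=0$ by functoriality. For $v\in S$, the element $l_v(\inv y)$ dies in $B_v(P)$ because $x\in\cK(F)$, so it vanishes by the first claim of Corollary \ref{c:aniso}. By the second claim, $\inv y=0$. Since also $y_\infty=0$, Theorem \ref{t:H2} gives $y=0$.

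Consequently $x=\delta t$ for some $t\in H^1(F,T)$, where $T=\Tt/T_L\subseteq G$. As $\delta t_\infty=0$, the class $t_\infty$ comes from $H^1(F_\infty,\Tt)$, hence from $H^1(F,\Tt)$ by (G2). We may therefore modify $t$ so that $t_\infty=0$ without changing $\delta t$. The image of $t$ in $H^1(F,G)$ maps to $(x,1)$.
\end{proof}

\subsection{The formula in terms of $\pi_1(G)$}\label{ss:formula}
For every place $v$ of $F$, define
\begin{align*}
\kappa&=\partial^{-1}\circ\inv\circ\,\delta\colon\ H^1(F,G)\to A(M)_\Tors,\\
\kappa_v&=\partial_v^{-1}\circ\inv_v\circ\,\delta\colon\ H^1(F_v,G)\to A_v(M)_\Tors .
\end{align*}
By \eqref{e:loc} we have $l_v(\kappa(\xi))=\kappa_v(\xi_v)$.

\begin{proof}[Proof of Theorem \ref{t:main}(1) and (3)]
A map of resolutions over a homomorphism $f\colon G\to G'$ induces a map of the sequences \eqref{e:LPM}, and it commutes with $\delta$, $\inv$, $\inv_v$, $\partial$, and $\partial_v$. By Lemma \ref{l:res}(2), it follows that $\kappa$ and $\kappa_v$ are independent of the resolution (take $f=\mathrm{id}$) and functorial in $G$. The square in (1) is obtained by placing the square of Proposition \ref{p:delta} on top of that of Corollary \ref{c:kernel}, so it is Cartesian.

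If no place of $F$ is real, the upper right corners in (1) and (2) are trivial. Then $\kappa$ and $\inv$ identify $H^1(F,G)$ and $H^2(F,T)$ with the kernels of $l_\infty$ on $A(M)_\Tors$ and on $B(M)$. By Lemma \ref{l:places}(2), these kernels are $A_f(M)_\Tors$ and $B_f(M)$. This is (3).
\end{proof}

\section{Complements}\label{s:compl}

\subsection{Abelian cohomology}
For any module $M$, let $h^i(k,M)$ be the Galois hypercohomology of $M\otimes^{\mathbf L}k^{s\times}$. It equals $H^i(k,T_M)$ for a lattice, and it equals $H^i_\ab(k,G)=H^i(k,T_\ssc\to T)$ for $M=\pi_1(G)$. Short exact sequences of modules give long exact sequences.

\begin{theorem}[{\cite[Theorem 1.7.1]{BK26}}]\label{t:ab}
There are isomorphisms, functorial in the module $M$,
\begin{align*}
h^1(F,M)&\cong A(M)_\Tors\times_{A_\infty(M)_\Tors}\textstyle\prod_{v|\infty}\Hh^{-1}(\G_v,M),\\
h^2(F,M)&\cong B(M)\times_{B_\infty(M)}\textstyle\prod_{v|\infty}\Hh^{0}(\G_v,M),\\
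h^i(F,M)&\cong\textstyle\prod_{v|\infty}\Hh^{i-2}(\G_v,M)\qquad(i\ge3),
\end{align*}
where $\Hh^{-1}(\G_v,M)$ maps to $A_v(M)_\Tors$ by the natural inclusion.
\end{theorem}

\begin{proof}
Define $\inv_v$ on $h^2(F_v,M)$ through $M\to M_\tf$, noting that $B_v(M)=B_v(M_\tf)$. Lemma \ref{l:real} then holds for all modules, the exponential sequence becoming an exact triangle, and its isomorphisms commute with connecting maps. The kernel $L$ of a cover $P\to M$ is always a lattice. Hence the proofs of Lemma \ref{l:exact} and Theorem \ref{t:H2} apply unchanged to $h^2$, which gives the second formula. The third follows from (C3) for $T_L$ and $T_P$ by the five lemma.

Since $H^1(k,T_P)=0$, we have $h^1(k,M)=\cK(k)$, and the first formula is Corollary \ref{c:kernel}. It is functorial and independent of the cover because homomorphisms lift to covers. It remains to identify the map at $v|\infty$. Let $m\in M$ be killed by the norm $\nu$ of $\G_v$, and lift it to $\tilde m\in P$. The connecting map sends its class to that of $\nu\tilde m\in L^{\G_v}$, whose invariant is $[\nu\tilde m]\otimes|\G_v|^{-1}$. This equals $\partial_v[m]$, because $[\tilde m]\otimes1=[\nu\tilde m]\otimes|\G_v|^{-1}$ in $P_{\G_v}\otimes\Q$.
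\end{proof}

\subsection{Compatibility with restriction}
Let $F'/F$ be a finite separable extension. Take $E\supseteq F'$ and put $\G'=\Gal(E/F')$. Let $\tau\colon X_\G\to X_{\G'}$ be the transfer, $[x]\mapsto\sum_{\sigma\in\G'\backslash\G}[\sigma x]$.

\begin{proposition}
We have $\inv\circ\Res=\tau\circ\inv$ on $H^2(F,T)$, and $\kappa\circ\Res=\tau\circ\kappa$ on $H^1(F,G)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:exact} it suffices to check the first formula for $T=R_{K/F}\Gm$, with $K=E^\Delta$. The orbits of $\G$ and of $\G'$ on $\G/\Delta\times V_E$ are the places $u$ of $K$ and the places $u'$ of $K'=K\otimes_FF'$. The coefficient of $u'\subseteq u$ in $\tau(u)$ is the index of the two stabilizers of a point of $u'$, which is $[K'_{u'}:K_u]$. So the formula follows from (C2). The second formula follows from the first, since $\delta$ commutes with restriction and $\partial$ with transfer.
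\end{proof}

\subsection{Comparison with the maps of Borovoi and Kaletha}
Nothing above depends on this subsection. A resolution of $G$ gives quasi-isomorphisms of crossed modules
\[
(G_\ssc\to G)\longleftarrow(T_L\times G_\ssc\to\Gt)\longrightarrow(T_L\to T_P),
\]
the first of which restricts to the quasi-isomorphism $(T_L\to\Gt)\to(1\to G)$. Thus $\delta\colon H^1(k,G)\to\cK(k)=H^1_\ab(k,G)$ is Borovoi's abelianization map, up to the sign convention for connecting maps. At an infinite place the sign is immaterial, and Theorem \ref{t:ab} shows that $\kappa_v$ is the map used in \cite{BK26}.

The local maps $H^2(F_v,T)\to B_v(M)$ of \cite{BK26} are functorial over $F_v$ and equal the invariant for $T=\Gm$, so they are our $\inv_v$. The global map in degree two is functorial and compatible with them \cite[\S4.6]{BK26}. By the uniqueness in Theorem \ref{t:H2}, it is $\inv$. Finally, the global map in degree one is related to it through $\partial$ \cite[\S4.8]{BK26}. Since $\partial$ is injective in Corollary \ref{c:torsion}, that map is $\kappa$, again up to the sign convention.

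\end{document}
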